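\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\oO}{\overline{\Omega}}
\newcommand{\orho}{\overline{\rho}}
\newcommand{\op}{\overline{p}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Almost Sure vs. Mean Square Critical Step Sizes]{Almost Sure and Mean Square Critical Step Sizes in Stochastic Gradient Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study stochastic gradient descent with constant step size for least squares regression in a Hilbert space. The inputs are Gaussian, and their covariance has eigenvalues $\lambda_i$ and effective rank $D$. The step size at which the expected loss begins to blow up is classical. We ask whether the algorithm itself begins to diverge there, and we show that the answer changes at the decay rate $\lambda_i\approx i^{-2}$. If $\lambda_i=O(i^{-2})$, the iterates converge almost surely on a whole interval of step sizes for which the expected loss grows exponentially. If $\lambda_i$ decays like $i^{-\nu}$ with $1<\nu<2$ and $D$ is large, the two critical step sizes are exactly equal. For $\nu>2$ the relative gap between them has exact order $D^{-2(\nu-1)/(\nu-2)}$, and for $\nu=2$ it is positive but exponentially small in $D$.
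\end{abstract}

\maketitle

\section{Introduction}

Stochastic gradient descent (SGD) for least squares, known in signal processing as the LMS algorithm, is driven by an i.i.d.\ sequence of inputs $(x_n)_{n\geq1}$ in a Hilbert space. The input $x_n$ carries a label $\langle\vartheta_*,x_n\rangle$, and the current estimate of the unknown vector $\vartheta_*$ takes a gradient step for the squared error on that one sample. With a constant step size $\gamma>0$, the error $\theta_n$ of the $n$th estimate satisfies
\begin{equation}\label{sgd}
 \theta_n=A_n\theta_{n-1},\qquad A_n\theta=\theta-\gamma\langle x_n,\theta\rangle x_n .
\end{equation}
We take the space to be $\ell^2$, with norm $|\cdot|$, and the initial error $\theta_0$ to be nonrandom. The inputs are centered Gaussian with diagonal covariance $H$, whose entries $\lambda_1\geq\lambda_2\geq\dots>0$ are summable. The {\it loss} at time $n$ is $\langle\theta_n,H\theta_n\rangle$, and the {\it effective rank} is $D=\tr H/\lambda_1$. The case of most interest in kernel regression and in the study of neural scaling laws is that of a power law,
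\begin{equation}\label{powerlaw}
 \kappa^{-1}\Big(1+\frac iD\Big)^{-\nu}\leq\frac{\lambda_i}{\lambda_1}\leq\kappa\Big(1+\frac iD\Big)^{-\nu},\qquad i\geq1,
\end{equation}
with $\nu>1$ and $\kappa\geq1$. For example $\lambda_i=(m+i)^{-\nu}$ satisfies \eqref{powerlaw}, with $\kappa$ independent of $m\geq0$ and $D$ of order $m+1$.

A basic question is how large the step size may be. In mean square the answer goes back to \cite{HS81} and \cite{FW85}. The expected loss solves a renewal equation with kernel
\begin{equation}\label{kernel}
 k(t)=\sum_i\gamma^2\lambda_i^2\,(1-2\gamma\lambda_i+2\gamma^2\lambda_i^2)^{t-1},\qquad t\geq1,
\end{equation}
and the {\it mean square critical step size} $\gamma_2\in(0,1/\lambda_1)$ is the one for which this kernel has mass one:
\begin{equation}\label{gamma2}
 \sum_i\frac{\gamma_2\lambda_i}{2(1-\gamma_2\lambda_i)}=1 .
\end{equation}
Below $\gamma_2$ the expected loss tends to zero, and above $\gamma_2$ it grows exponentially. We measure the step size on this scale, writing
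\[
 \gamma=(1+\Delta)\gamma_2 .
\]

An exponentially large expectation may be due to rare runs, so \eqref{gamma2} need not describe what the algorithm does. Fix any $r>0$. We call $\gamma$ {\it stable} if $|\theta_n|\to0$ almost surely whenever $\theta_0$ satisfies the usual source condition
\begin{equation}\label{source}
 \sum_i\lambda_i^{-r}\theta_{0,i}^2<\infty .
\end{equation}
We call $\gamma$ {\it explosive} if for every $\theta_0\neq0$,
\[
 \liminf_{n\to\infty}\frac1n\log\langle\theta_n,H\theta_n\rangle>0\qquad\text{a.s.}
\]
The {\it almost sure critical step size} $\gamma_c$ is the supremum of those $\gamma$ for which all step sizes in $(0,\gamma)$ are stable. We always have $\gamma_c\geq\gamma_2$, and the problem is to decide when the inequality is strict.

In finite dimension it is well known that the iterates can converge almost surely while their second moment blows up; see \cite{NS00} for adaptive filters and \cite{GSZ21} for the resulting heavy tails in SGD. There stability is governed by the sign of the top Lyapunov exponent of the matrices $A_n$. It is argued in \cite{CE25} that this exponent, and not the mean square criterion used in \cite{WME18}, determines which minima SGD can reach. In infinite dimension the exponent is never negative, because $A_n\cdots A_1$ is the identity on a subspace of finite codimension. The sharp results known to us for power-law spectra, such as those of \cite{BBG20}, \cite{VKY23} and \cite{PPXP24}, concern the expected loss. It is shown in \cite{PLPP21} that in a high-dimensional limit the loss concentrates about the solution of a renewal equation, but that limit is taken over a bounded number of passes through the data. We know of no earlier result that decides whether $\gamma_c=\gamma_2$ for a power-law spectrum.

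There is an instructive comparison with polymer pinning models. In those models the disorder-averaged partition function also solves a renewal equation, with a kernel of order $t^{-1-\alpha}$, and one asks whether the quenched and annealed critical points agree. They agree for weak disorder when $\alpha<1/2$ (\cite{Al08}, \cite{La10}). They differ when $\alpha>1/2$ (\cite{DGLT09}, \cite{AZ09}) and when $\alpha=1/2$ \cite{GLT10}. Under \eqref{powerlaw} the kernel \eqref{kernel} has
\[
 \alpha=1-\frac1\nu,
\]
so the marginal value would be $\nu=2$. However, \eqref{sgd} is not a pinning model. The error $\theta_n$ is a sum of signed terms which interfere, and the noise in the renewal equation for the loss depends on the whole current state.

The following rough computation points to the same value of $\nu$, and gives the size of the gap. We have
\[
 |\theta_n|^2-|\theta_{n-1}|^2=\gamma\langle x_n,\theta_{n-1}\rangle^2\,(\gamma|x_n|^2-2),
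\]
and near $\gamma_2$ the last factor has fluctuations of order $D^{-1/2}$. Over $T\geq D$ steps the other factors add up to about $(T/D)^\alpha|\theta_0|^2$. If they are evenly spread in time, then $\log|\theta_T|^2$ has variance of order $D^{-2}(T/D)^{2\alpha-1}$. The growth of the mean becomes visible when $(T/D)^\alpha$ reaches $1/\Delta$. For $\nu<2$ and large $D$ the variance is still small at that time, whatever the value of $\Delta>0$. For $\nu>2$ it is small only if $\Delta$ is large compared to
\[
 \Delta_0=D^{-2\alpha/(2\alpha-1)}=D^{-2(\nu-1)/(\nu-2)} .
\]

Our theorem confirms this picture, and covers the marginal case as well.

\begin{theorem}\label{thm}
Let $r>0$ and $\gamma=(1+\Delta)\gamma_2$. In what follows $\ep_0,K_0,D_0$ are positive constants depending only on $\nu,\kappa,r$.

(i) If $\lambda_i=O(i^{-2})$, then $\gamma_c>\gamma_2$.

(ii) If \eqref{powerlaw} holds with $\nu>2$, then $\gamma$ is stable for $\Delta\leq\ep_0\Delta_0$ and explosive for $K_0\Delta_0\leq\Delta\leq1/8$. Thus for $D\geq D_0$,
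\[
 \ep_0\Delta_0\leq\frac{\gamma_c-\gamma_2}{\gamma_2}\leq K_0\Delta_0 .
\]

(iii) If \eqref{powerlaw} holds with $\nu=2$ and $D\geq D_0$, then $\gamma$ is explosive for $e^{-\ep_0D}\leq\Delta\leq1/8$. Thus $0<(\gamma_c-\gamma_2)/\gamma_2\leq e^{-\ep_0D}$.

(iv) If \eqref{powerlaw} holds with $1<\nu<2$ and $D\geq D_0$, then $\gamma$ is explosive for all $0<\Delta\leq1/8$. Thus $\gamma_c=\gamma_2$. The same holds for $\lambda_i=i^{-\nu}$ whenever $\nu>1$ is close enough to $1$.
\end{theorem}

Theorem \ref{thm}(i) requires no regularity of the spectrum and no bound on $D$, and by (iv) the exponent $2$ in it cannot be lowered. For the step sizes above $\gamma_2$ which are shown to be stable in (i) and (ii), the loss also stays tight when the labels are noisy; see the end of Section \ref{small}. Theorem \ref{thm}(iv) says that the classical formula \eqref{gamma2} is the exact threshold for individual runs, for a fixed $H$ and with no limit in the dimension.

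We treat only Gaussian inputs and one sample per step. The theorem does not decide the case of $\nu<2$ with small effective rank, and we do not claim that the upper bound in (iii) has the right order.

\section{Notation and idea of the proof.}

{\bf Idea of the proof.}
For stability we cut time into blocks of length $T$, short enough that the mean grows by only a bounded factor in each. We sort the coordinates into dyadic bands according to their relaxation time. Mass passes from one band to another only through the loss. We distinguish blocks with {\it small loss}, in which the accumulated loss is a small fraction of its natural mean square size, from blocks with {\it large loss}. On the former a mean square computation shows that little mass changes band. The latter will be shown to be unlikely, so they contribute little to a moment of order less than two. The two bounds give a Lyapunov function built from fractional powers of the band masses. The division into two classes, with an averaged bound for the sparse class, is the one used for pinning models in \cite{AZ09}. The combination of coarse graining with fractional moments is from \cite{DGLT09} and \cite{To09}.

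To show that large loss is unlikely we use a nonnegative martingale whose quadratic variation dominates the sum of the squared losses. The link between such a sum and the vanishing of a martingale is familiar from directed polymers (\cite{CH02}, \cite{CSY03}). For $\nu>2$ the Cauchy--Schwarz inequality then suffices. For $\nu=2$ it gives only a bounded factor where we need a small one, and we must show that the loss is very unevenly spread over the block. We do this by transposing the last few matrices $A_n$, which turns the loss at a given time into the norm of a new run, and showing that such a run tends to zero at $\gamma=\gamma_2$.

For explosion we follow the logarithm of the quadratic form whose mean grows exactly geometrically. Each step loses an amount proportional to the square of the normalized loss. We pay for these losses with a bounded correction term, the sum of the squared predictions of all future losses. A functional of this kind was used for directed polymers in \cite{CH06}.

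{\bf Notation.}
We always assume $-1<\Delta\leq1/8$. The letters $C,c$ stand for positive absolute constants, which may change from line to line, unless a dependence is stated. Put
\[
 a_i=\gamma\lambda_i,\qquad b_i=2a_i(1-a_i),\qquad \rho_i=1-b_i .
\]
By \eqref{gamma2} we have $\gamma_2\lambda_1\leq2/3$ and $2/3\leq\gamma_2\tr H\leq2$, so
\begin{equation}\label{abounds}
 a_i\leq\frac34,\qquad \frac{a_i}2\leq b_i\leq2a_i,\qquad \frac12\leq\rho_i<1,\qquad \sum_ia_i=Da_1\leq\frac94,
\end{equation}
and $Da_1\geq2/3$ when $\Delta\geq0$. For a bounded sequence $f\geq0$ define
\[
 Q_f(\theta)=\sum_if_i\theta_i^2,\qquad (Sf)_i=\rho_if_i+a_i\langle a,f\rangle .
\]
We write $L=Q_a$, which is $\gamma$ times the loss, and
\[
 L_n=L(\theta_n),\qquad \Lambda_T=\sum_{n=0}^{T-1}L_n,\qquad B_n=A_n\cdots A_1 .
\]
The $\sigma$-field generated by $x_1,\dots,x_n$ is $\mF_n$, and $e_i$ is the $i$th coordinate vector.

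For $\sigma\geq0$ define
\[
 h^\sigma_i=\frac{a_i}{\sigma+b_i},\qquad N_\sigma=Q_{h^\sigma},\qquad \Phi(\sigma)=\langle a,h^\sigma\rangle,\qquad \pi(\sigma)=\sum_i\min(a_i,\sigma).
\]
Since $\rho_ih_i^\sigma=(1+\sigma)h_i^\sigma-a_i$, we have
\begin{equation}\label{Sh}
 Sh^\sigma=(1+\sigma)h^\sigma-(1-\Phi(\sigma))\,a .
\end{equation}
By \eqref{abounds}, $1/2\leq h_i^0\leq2$. Also $\Phi(0)-\Phi(\sigma)=\sum_i\sigma h_i^0h_i^\sigma$. Hence for $\sigma>0$,
\begin{equation}\label{hbounds}
 \frac13\min\Big(1,\frac{a_i}\sigma\Big)\leq h_i^\sigma\leq2\min\Big(1,\frac{a_i}\sigma\Big),\qquad
 \frac{\pi(\sigma)}6\leq\Phi(0)-\Phi(\sigma)\leq4\pi(\sigma).
\end{equation}
The $i$th term of $\Phi(0)$ is the $i$th term of \eqref{gamma2} multiplied by $1+\Delta/(1-a_i)$. So $\Phi(0)<1$ for $\Delta<0$, and
\begin{equation}\label{Phi0}
 \Delta\leq\Phi(0)-1\leq4\Delta\qquad\text{for }\Delta\geq0 .
\end{equation}

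We use two standard facts about a nonzero polynomial $Y$ of degree at most $4$ in independent Gaussian variables:
\begin{equation}\label{poly}
 EY^4\leq C(EY^2)^2,\qquad P\big(|Y|\leq tE|Y|\big)\leq Ct^{1/4}\quad(t>0).
\end{equation}
See \cite[Theorem 5.10]{Ja97} and \cite[Theorem 8]{CW01}. The constants do not depend on the number of variables, so \eqref{poly} extends to $L^2$ limits of such polynomials.

\begin{lemma}\label{onestep}
Let $f\geq0$ be bounded, $\theta\in\ell^2$ and $\theta'=A_1\theta$. Then $EQ_f(\theta')=Q_{Sf}(\theta)$, and with $L=L(\theta)$,
\begin{align}
 \Var Q_f(\theta')&\geq4L^2\sum_if_i^2a_i^2,\label{varlower}\\
 \Var Q_f(\theta')&\leq CL\sum_i\big(\langle a,f\rangle-2f_i\big)^2a_i\theta_i^2+CL^2\sum_if_i^2a_i^2 .\label{varupper}
\end{align}
Moreover, if $\theta=\sum_j\theta^{(j)}$ where the $\theta^{(j)}$ have disjoint supports, then for $0<s\leq1$ and all $n$,
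\begin{equation}\label{signs}
 E\,Q_f(B_n\theta)^s\leq E\Big(\sum_jQ_f(B_n\theta^{(j)})\Big)^s .
\end{equation}
\end{lemma}

\begin{proof}
Write $\sqrt\gamma\,x_{1,i}=\sqrt{a_i}\,g_i$ with $g_i$ independent standard Gaussians. Put $w_i=\sqrt{a_i}\,\theta_i$, $y=\sum_iw_ig_i$ and $F_i=f_ia_i$. Then $Ey^2=L$ and $\theta_i'=\theta_i-\sqrt{a_i}\,g_iy$. Since $Eg_i^2y^2=L+2w_i^2$, we get
\begin{equation}\label{coord}
 E(\theta_i')^2=\rho_i\theta_i^2+a_iL,
\end{equation}
which is the first claim. Next,
\[
 Q_f(\theta')=Q_f(\theta)+y\sum_i\big(\langle a,f\rangle-2f_i\big)w_ig_i+y^2\sum_iF_i(g_i^2-1).
\]
The Cauchy--Schwarz inequality and \eqref{poly} give \eqref{varupper}. Only the last term has a component in the fourth Wiener chaos. By Wick's formula that component has second moment
\[
 4L^2\sum_iF_i^2+16L\sum_iF_i^2w_i^2+4\Big(\sum_iF_iw_i^2\Big)^2,
\]
and \eqref{varlower} follows.

If $\Sigma$ is diagonal with entries $\pm1$, then $\Sigma B_n\Sigma$ has the same law as $B_n$, and $Q_f\circ\Sigma=Q_f$. So the law of $Q_f(B_n\theta)$ is unchanged when the $\theta^{(j)}$ are multiplied by independent random signs. Jensen's inequality for the average over these signs gives \eqref{signs}.
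\end{proof}

By Lemma \ref{onestep} and \eqref{Sh}, whenever $\Phi(\sigma)\leq1$ the process
\begin{equation}\label{mart}
 X_n^\sigma=(1+\sigma)^{-n}N_\sigma(\theta_n)+(1-\Phi(\sigma))\sum_{m<n}(1+\sigma)^{-m-1}L_m
\end{equation}
is a nonnegative martingale.

\begin{definition}\label{good}
When a block length $T\geq1$ has been specified, we write $\sigma=1/T$, $\pi=\pi(\sigma)$ and $N=N_\sigma$, and we let $\tau=\tau_T$ be uniform on $\{1,\dots,T\}$ and independent of the inputs. We call $T$ {\it admissible} if $0\leq\Delta\leq\pi/48$. For $0<\eta<1$, we say that the block has {\it large loss} if $\pi\Lambda_T>\eta N(\theta_0)$, and {\it small loss} otherwise. An admissible $T$ is {\it $\eta$-good} if for every $\theta_0\in\ell^2$ the probability of large loss is at most $\eta$.
\end{definition}

For admissible $T$, \eqref{hbounds} and \eqref{Phi0} give $1-\Phi(\sigma)\geq\pi/12$. Since $(1+\sigma)^T\leq e$, taking expectations in \eqref{mart} yields
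\begin{equation}\label{meanloss}
 \pi E\Lambda_T\leq33N(\theta_0).
\end{equation}

\section{Blocks With Small Loss}\label{small}

We start with the mean square bound on the event that the accumulated loss is small. Put $\orho_i=E\rho_i^\tau$.

\begin{lemma}\label{domination}
For every $T$, every set $I$ of coordinates and every $y\in[0,\infty]$,
\[
 E\Big[\sum_{i\in I}\theta_{\tau,i}^2\,;\,\Lambda_T\leq y\Big]\leq\sum_{i\in I}\orho_i\theta_{0,i}^2+2\min(y,E\Lambda_T)\sum_{i\in I}\min(a_i,\sigma).
\]
\end{lemma}

\begin{proof}
The events $G_m=\{\Lambda_{m+1}\leq y\}\in\mF_m$ decrease in $m$, and $G_{-1}$ is the whole space. By \eqref{coord},
\[
 E[\theta_{m+1,i}^2;G_m]\leq\rho_iE[\theta_{m,i}^2;G_{m-1}]+a_iE[L_m;G_m].
\]
Therefore for $1\leq n\leq T$,
\begin{equation}\label{duhamel}
 E[\theta_{n,i}^2;\Lambda_T\leq y]\leq\rho_i^n\theta_{0,i}^2+a_i\sum_{m<n}\rho_i^{n-1-m}E[L_m;G_m].
\end{equation}
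When we average over $n$, the coefficient of $E[L_m;G_m]$ is at most $\sigma a_i\min(T,1/b_i)\leq2\min(a_i,\sigma)$. Finally $\sum_{m<T}L_m1_{G_m}\leq\min(y,\Lambda_T)$.
\end{proof}

\begin{lemma}\label{tozero}
(i) If $\pi(1/T)\Lambda_T\to0$ in probability as $T\to\infty$, then $|\theta_{\tau_T}|\to0$ in probability.

(ii) If $\sum_nL_n<\infty$ a.s., then $|\theta_n|\to0$ a.s. In particular this holds for every $\theta_0$ when $\Delta<0$.
\end{lemma}

\begin{proof}
(i) Apply Lemma \ref{domination} to all coordinates, with $y=\ep/\pi$. As $T\to\infty$ each $\orho_i$ tends to $0$, so the right side is at most $2\ep+o(1)$, while $P(\Lambda_T\leq y)\to1$. Here $\ep>0$ is arbitrary.

(ii) By \eqref{coord}, $E[|\theta_{n+1}|^2\mid\mF_n]\leq|\theta_n|^2+3L_n$. Thus $|\theta_n|^2-3\Lambda_n$ is a supermartingale, and it is bounded below when stopped at the first $n$ with $\Lambda_{n+1}>y$. Letting $y\to\infty$ we see that $|\theta_n|$ converges a.s. Since $\pi(1/T)\to0$, part (i) shows that the limit is $0$. When $\Delta<0$, \eqref{mart} with $\sigma=0$ gives $\sum_nEL_n<\infty$.
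\end{proof}

The coarse graining reduces stability to the existence of one good block length. From now on we fix $s\in[3/4,1)$, depending only on $r$, with $rs>1-s$.

\begin{proposition}\label{coarse}
For every $K_1\geq1$ there exists $\eta=\eta(K_1,s)>0$ with the following property. Suppose that $T$ is $\eta$-good and
\begin{equation}\label{decay}
 \pi(2^{-k}\sigma)\leq K_12^{-2k/5}\pi(\sigma)\qquad\text{for all integers }k\geq0 .
\end{equation}
Then $\sum_nEL_n^s<\infty$ for every $\theta_0$ satisfying \eqref{source}, and $\gamma$ is stable.
\end{proposition}

\begin{proof}
Define the bands
\[
 I_0=\{i:a_i\geq\sigma\},\qquad I_j=\{i:2^{-j}\sigma\leq a_i<2^{1-j}\sigma\},\quad j\geq1 .
\]
Let $P_j$ be the projection onto the coordinates in $I_j$, and put
\[
 V(\theta)=\sum_{j\geq0}2^{j(1-s)}|P_j\theta|^{2s}.
\]
Under \eqref{source} we have $|P_j\theta_0|^2=O(2^{-jr})$, so $V(\theta_0)<\infty$. From \eqref{hbounds} and \eqref{decay},
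\begin{equation}\label{bands}
 N(P_j\theta)\leq2^{2-j}|P_j\theta|^2,\qquad \sum_{i\in I_k}\min(a_i,\sigma)\leq2K_12^{-2k/5}\pi .
\end{equation}
For $i\in I_j$ and $n\geq T/2$ we have $\rho_i^n\leq\exp(-2^{-j-2})\leq1-2^{-j-3}$, and hence $\orho_i\leq1-2^{-j-4}$.

Suppose first that $\theta_0$ is a unit vector supported in one band $I_j$. Let $G$ be the event of small loss and let $d_{jk}=(1-2^{-j-4})1_{\{k=j\}}$. We apply Lemma \ref{domination} with $y=\eta N(\theta_0)/\pi$ and with $y=\infty$. By \eqref{meanloss} and \eqref{bands},
\begin{align}
 E[|P_k\theta_\tau|^2;G]&\leq d_{jk}+CK_1\eta\,2^{-j-2k/5},\notag\\
 E|P_k\theta_\tau|^2&\leq d_{jk}+CK_12^{-j-2k/5}.\label{uncond}
\end{align}
Jensen's inequality on $G$ and H\"older's inequality on $G^c$ now give
\begin{equation}\label{split}
 E|P_k\theta_\tau|^{2s}\leq\big(d_{jk}+CK_1\eta\,2^{-j-2k/5}\big)^s+\eta^{1-s}\big(d_{jk}+CK_12^{-j-2k/5}\big)^s .
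\end{equation}
For $k\neq j$ this is at most $CK_1\eta^{1-s}2^{-js-2ks/5}$. For $k=j$ we claim that, if $\eta$ is small,
\begin{equation}\label{diag}
 E|P_j\theta_\tau|^{2s}\leq1-2^{-j-6}.
\end{equation}
Indeed, for $j$ larger than some $j_0(K_1)$ the right side of \eqref{uncond} is at most $1-2^{-j-5}$, and \eqref{diag} follows from Jensen's inequality. For each of the remaining $j$, the right side of \eqref{split} tends to $d_{jj}^s\leq1-2^{-j-5}$ as $\eta\to0$. This proves the claim. Since $2s/5-(1-s)\geq1/20$, we may sum over $k$, and for small $\eta$ we obtain
\begin{equation}\label{oneband}
 EV(\theta_\tau)\leq2^{j(1-s)}-2^{-js-6}+CK_1\eta^{1-s}2^{-js}\leq V(\theta_0)-2^{-js-7}.
\end{equation}

Now let $\theta_0$ be any vector with $V(\theta_0)<\infty$. By \eqref{signs} we have $EV(B_\tau\theta_0)\leq\sum_jEV(B_\tau P_j\theta_0)$. So \eqref{oneband}, homogeneity and \eqref{bands} yield
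\[
 EV(\theta_\tau)\leq V(\theta_0)-2^{-7}\sum_j2^{-js}|P_j\theta_0|^{2s}\leq V(\theta_0)-2^{-9}N(\theta_0)^s .
\]
Let $0=t_0<t_1<\cdots$ have independent increments distributed as $\tau$, independent of the inputs. Iterating the last bound gives $\sum_mEN(\theta_{t_m})^s\leq2^9V(\theta_0)$. The intervals $[t_m,t_m+T)$ cover all times, so by H\"older's inequality and \eqref{meanloss},
\begin{equation}\label{sumloss}
 \sum_nEL_n^s\leq T^{1-s}\Big(\frac{33}\pi\Big)^s\sum_mEN(\theta_{t_m})^s\leq CT^{1-s}\pi^{-s}V(\theta_0).
\end{equation}
Hence $\sum_nL_n<\infty$ a.s., and Lemma \ref{tozero}(ii) completes the proof.
\end{proof}

The bound \eqref{sumloss} also covers noisy labels. In that case $\theta_n=A_n\theta_{n-1}+\gamma\zeta_nx_n$, where the $\zeta_n$ are i.i.d., centered, of finite variance and independent of the inputs. Averaging over the $\zeta_n$ first, we get
\[
 EL(\theta_n)^s\leq EL(B_n\theta_0)^s+(\gamma^2E\zeta_1^2)^s\sum_{m<n}EL(B_mx_0)^s,
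\]
with $x_0$ an independent input. By \eqref{bands} we have $E|P_jx_0|^2=O(2^{-2j/5})$, so $EV(x_0)<\infty$. Under the hypotheses of Proposition \ref{coarse} it follows that $\sup_nEL(\theta_n)^s<\infty$.

\section{Blocks With Large Loss}

We now show that large loss is unlikely, uniformly in the starting point.

\begin{lemma}\label{qv}
Let $(X_n)$ be a nonnegative $(\mF_n)$-martingale with $X_0>0$, such that given $\mF_n$, the variable $X_{n+1}$ is a polynomial of degree at most $4$ in $x_{n+1}$. Then for all $R>0$,
\[
 P\Big(\sum_n\Var(X_{n+1}\mid\mF_n)>R^2X_0^2\Big)\leq\frac CR .
\]
\end{lemma}

\begin{proof}
Rescale so that $X_0=1/R$. Let $d_n=X_{n+1}-X_n$ and $U_n=E[d_n^2\mid\mF_n]^{1/2}$. By \eqref{poly} and the Paley--Zygmund inequality, $P(|d_n|\geq U_n/2\mid\mF_n)\geq c$. Since $E[|d_n|\mid\mF_n]\leq2X_n$, we have $U_n\leq C$ on $\{X_n\leq1\}$. The inequality $e^{-d}-1+d\geq c\min(d^2,1)$ then gives
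\[
 E[e^{-X_{n+1}}\mid\mF_n]-e^{-X_n}\geq cU_n^21_{\{X_n\leq1\}} .
\]
Summing, we get $cE\sum_nU_n^21_{\{X_n\leq1\}}\leq1-e^{-1/R}\leq1/R$. We conclude by Markov's inequality and the maximal inequality $P(\sup_nX_n>1)\leq1/R$.
\end{proof}

Define $\beta_\sigma^2=\sum_i(h_i^\sigma a_i)^2$.

\begin{lemma}\label{squares}
If $T$ is admissible, then for all $\theta_0$ and $R>0$,
\begin{equation}\label{sumsq}
 P\Big(\beta_\sigma^2\sum_{n<T}L_n^2>R^2N(\theta_0)^2\Big)\leq\frac CR .
\end{equation}
Consequently there is an absolute constant $\ep_1>0$ such that an admissible $T$ is $\eta$-good whenever $\pi^2T\leq\ep_1\eta^4\beta_\sigma^2$.
\end{lemma}

\begin{proof}
By \eqref{varlower}, $\Var(X^\sigma_{n+1}\mid\mF_n)\geq4e^{-2}\beta_\sigma^2L_n^2$ for $n<T$, so \eqref{sumsq} follows from Lemma \ref{qv}. Off the event in \eqref{sumsq} we have $\Lambda_T\leq\sqrt T\,RN(\theta_0)/\beta_\sigma$. Take $R=C/\eta$.
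\end{proof}

This is enough for $\nu>2$. If we know only that $\lambda_i=O(i^{-2})$, then
\begin{equation}\label{marginal}
 \pi(\sigma)^2\leq K_2\sigma\qquad\text{for all }\sigma>0,
\end{equation}
with $K_2$ depending on $H$, so $\pi^2T$ is bounded but need not be small. We first treat a fixed starting point at the critical step size.

\begin{lemma}\label{critical}
If $\lambda_i=O(i^{-2})$ and $\Delta=0$, then for every $\theta_0$ we have $E|\theta_n|^2\leq4|\theta_0|^2$ and $|\theta_n|\to0$ a.s.
\end{lemma}

\begin{proof}
Here $\Phi(0)=1$, so $N_0(\theta_n)$ is a nonnegative martingale. It lies between $|\theta_n|^2/2$ and $2|\theta_n|^2$, which gives the first claim. By \eqref{varlower} and Lemma \ref{qv}, $\sum_nL_n^2<\infty$ a.s. For each $m$ we have $\Lambda_T\leq\Lambda_m+(T\sum_{n\geq m}L_n^2)^{1/2}$, so $\Lambda_T/\sqrt T\to0$ a.s. By \eqref{marginal} and Lemma \ref{tozero}(i), the a.s.\ limit of the martingale is $0$.
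\end{proof}

\begin{proposition}\label{marginalgood}
Suppose $\lambda_i=O(i^{-2})$ and $0<\eta<1$. There exists $T_0$, depending only on $H$ and $\eta$, such that every admissible $T\geq T_0$ is $\eta$-good.
\end{proposition}

\begin{proof}
Normalize $N(\theta_0)=1$ and put $Z_n=\pi TL_n$. By H\"older's inequality,
\[
 \pi\Lambda_T=\frac1T\sum_{n<T}Z_n\leq\Big(\frac1T\sum_{n<T}Z_n^{1/2}\Big)^{2/3}\Big(\frac1T\sum_{n<T}Z_n^2\Big)^{1/3}.
\]
The last average equals $\pi^2T\sum_{n<T}L_n^2$, and $\beta_\sigma\geq h_1^1a_1\geq cD^{-2}$. By \eqref{sumsq} and \eqref{marginal}, with probability at least $1-\eta/2$ this average is bounded by a constant depending only on $H$ and $\eta$. It is therefore enough to show that
\begin{equation}\label{uneven}
 \frac1T\sum_{n<T}EZ_n^{1/2}\to0\qquad\text{as }T\to\infty,
\end{equation}
uniformly over $\theta_0$ and over the $\Delta$ for which $T$ is admissible.

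Fix $l\leq T$. By the Cauchy--Schwarz inequality and \eqref{meanloss}, the terms with $n<l$ contribute at most $(33l/T)^{1/2}$. For the others put $W_i=L(B_le_i)$. The Markov property at time $n$, \eqref{signs} and Jensen's inequality give
\begin{equation}\label{lastl}
 EL_{n+l}^{1/2}\leq E\Big(\sum_iW_i\,E\theta_{n,i}^2\Big)^{1/2}.
\end{equation}
We sum \eqref{duhamel}, with $y=\infty$, over $n$. Using $\min(T,1/b_i)\leq2h_i^\sigma/a_i$ and \eqref{meanloss}, we obtain
\[
 \pi\sum_{n<T}E\theta_{n,i}^2\leq\frac{2\pi h_i^\sigma\theta_{0,i}^2}{a_i}+66 .
\]
Also $Sa\leq3a$ coordinatewise, so $EW_i=(S^la)_i\leq3^la_i$. Averaging \eqref{lastl} over $n$ and using concavity once more,
\begin{equation}\label{twoterms}
 \frac1T\sum_{n<T}EZ_{n+l}^{1/2}\leq(2\pi3^l)^{1/2}+9E\Big(\sum_iW_i\Big)^{1/2}.
\end{equation}
Each $A_n$ is self-adjoint, so $B_l^*=A_1\cdots A_l$ has the same law as $B_l$. Since $\sum_iW_i=\sum_ja_j|B_l^*e_j|^2$, the last expectation equals
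\[
 \psi_l(\gamma)=E\Big(\sum_ja_j|B_le_j|^2\Big)^{1/2}.
\]
This is continuous in $\gamma$ by dominated convergence, as $\|B_l\|\leq\prod_{n\leq l}(1+\gamma|x_n|^2)$. When $T\to\infty$ we have $\pi\to0$, and admissibility forces $\gamma\to\gamma_2$. Hence the upper limit in \eqref{uneven}, taken uniformly, is at most $9\psi_l(\gamma_2)$ for every $l$. Finally, at $\gamma=\gamma_2$ Lemma \ref{critical} gives, for every $J$,
\[
 \psi_l(\gamma_2)\leq\sum_{j\leq J}\sqrt{a_j}\,E|B_le_j|+\Big(4\sum_{j>J}a_j\Big)^{1/2},
\]
and it also shows that $E|B_le_j|\to0$ as $l\to\infty$. Thus $\psi_l(\gamma_2)\to0$, and \eqref{uneven} follows.
\end{proof}

\section{Exponential Growth}

In this section $0<\Delta\leq1/8$. Let $\delta>0$ be the solution of $\Phi(\delta)=1$, and now write $h=h^\delta$ and $N=N_\delta$. By \eqref{Sh} we have $Sh=(1+\delta)h$, so $EN(\theta_n)=(1+\delta)^nN(\theta_0)$. From $\Phi(\delta)\leq\sum_ia_i^2/\delta$, together with \eqref{abounds}, \eqref{hbounds} and \eqref{Phi0},
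\begin{equation}\label{delta}
 \delta\leq\sum_ia_i^2\leq\frac6D,\qquad \Delta\leq4\pi(\delta).
\end{equation}
For $\theta\neq0$ the normalized loss $z(\theta)=L(\theta)/N(\theta)$ is an average of the numbers $\delta+b_i$, so
\begin{equation}\label{zbounds}
 \delta\leq z(\theta)\leq C/D .
\end{equation}
Each $A_n$ is a.s.\ invertible, so a run started away from $0$ stays away from $0$.

For $t\geq0$ define
\[
 f(t)=(1+2\delta)^{-t}S^ta,\qquad v_t=\langle a,f(t)\rangle,
\]
and put $v_t=0$ for $t<0$. Thus $Q_{f(t)}(\theta)$ is the discounted expected value of $L$ after $t$ steps from $\theta$. We use $\|\cdot\|$ for the $\ell^2$ norm in the variable $t\geq0$. Let $t_*=\lceil\sqrt{D/\delta}\,\rceil$ and
\[
 \Omega=\|v\|^2,\qquad \oO=\Omega+\frac1D,\qquad \Omega_*=\sum_{t<t_*}v_t^2,\qquad \varepsilon=\frac{\Omega+1}D+\Omega_* .
\]
We will show that $\gamma$ is explosive when $\varepsilon$ is small. The first lemma will let us bound $\varepsilon$.

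\begin{lemma}\label{vlemma}
The sequence $(v_t)_{t\geq0}$ is nonincreasing, $v_0=\sum_ia_i^2$, and $\Omega\leq C\sum_{t\leq1/\delta}v_t^2$. With $\sigma_t=2\delta+1/(D+t)$,
\begin{equation}\label{vbound}
 v_t\leq\frac C{t+1}\Big(\sigma_t\sum_i\min(1,a_i/\sigma_t)^2\Big)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
On $\ell^2$ the operator $S$ is symmetric and positive semidefinite, and it has positive entries and the positive eigenvector $h$. By the Schur test its spectrum lies in $[0,1+\delta]$. Therefore $v_{t+1}\leq v_t(1+\delta)/(1+2\delta)$, which gives monotonicity and the bound on $\Omega$. For $\sigma\geq2\delta$, \eqref{Sh} gives
\[
 \sum_{m\geq0}(1+\sigma)^{-m-1}\langle a,S^ma\rangle=\frac{\Phi(\sigma)}{1-\Phi(\sigma)}\leq\frac1{1-\Phi(\sigma)} .
\]
For $\sigma=\sigma_t$, each term on the left with $m\leq t$ is at least $cv_t$. Finally,
\[
 1-\Phi(\sigma)=(\sigma-\delta)\sum_ih_ih_i^\sigma\geq\frac\sigma2\sum_i(h_i^\sigma)^2,
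\]
and \eqref{vbound} follows from \eqref{hbounds}.
\end{proof}

The first sum in \eqref{varupper} contains a cancellation, which is needed for the exact order of the gap. We have $1-2h_i^\sigma=(\sigma-2a_i^2)/(\sigma+b_i)$, and therefore
\begin{equation}\label{cancel}
 (1-2h_i^\sigma)^2\leq C\Big(\frac\delta{\delta+b_i}+\frac1{D^2}\Big)\qquad\text{for }\sigma\in\{\delta,2\delta\}.
\end{equation}

\begin{lemma}\label{flemma}
For every $i$,
\[
 \|f_i\|^2\leq Ch_i^2\,\oO,\qquad \|v-2f_i\|^2\leq C\Big(\varepsilon+\frac{\delta\Omega+\varepsilon/t_*}{\delta+b_i}\Big).
\]
\end{lemma}

\begin{proof}
Let $q=\rho_i/(1+2\delta)$, so that $1-q$ is comparable to $\delta+b_i$. The definition of $S$ gives $f_i(t+1)=qf_i(t)+h_i^{2\delta}(1-q)v_t$, and hence
\begin{equation}\label{fformula}
 f_i(t)=a_iq^t+h_i^{2\delta}\sum_{m\geq1}(1-q)q^{m-1}v_{t-m}.
\end{equation}
The first term has squared norm at most $Ca_i^2/(\delta+b_i)\leq Ch_i^2/D$. The sum is an average of translates of $v$, so the first bound follows. Since $v$ is nonincreasing on $t\geq0$,
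\[
 \sum_{t\geq0}(v_t-v_{t-m})^2\leq\sum_{t<m}v_t^2+\sum_{t\geq m}(v_{t-m}^2-v_t^2)=2\sum_{t<m}v_t^2\leq2\Omega_*\Big(1+\frac m{t_*}\Big).
\]
The mean of $m$ under the weights in \eqref{fformula} is $1/(1-q)$. By convexity we obtain
\[
 \|v-2f_i\|^2\leq C(1-2h_i^{2\delta})^2\Omega+C\Omega_*\Big(1+\frac1{t_*(\delta+b_i)}\Big)+\frac CD,
\]
and \eqref{cancel} completes the proof.
\end{proof}

The correction term described in Section 2 is
\[
 \Psi(\theta)=\|p(\theta)\|^2,\qquad\text{where }p_t(\theta)=\frac{Q_{f(t)}(\theta)}{N(\theta)},\quad t\geq0 .
\]
Note that $p_0=z$. By Minkowski's inequality and Lemma \ref{flemma},
\begin{equation}\label{Psibound}
 \Psi(\theta)\leq C\oO\qquad\text{for all }\theta\neq0 .
\end{equation}

\begin{lemma}\label{drift}
Suppose $\varepsilon\leq1$. Let $\theta\neq0$, $\theta'=A_1\theta$, $z=z(\theta)$ and $\xi=N(\theta')/((1+\delta)N(\theta))$. Then $E(\log\xi)^2\leq C$, and for an absolute constant $K_3$,
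\begin{align}
 E\log\xi&\geq-K_3\Big(\delta z+\frac{z^2}D\Big),\label{logdrift}\\
 E\Psi(\theta')-\Psi(\theta)&\leq-(1-C\varepsilon)z^2+C\delta\oO .\label{Psidrift}
\end{align}
\end{lemma}

\begin{proof}
We have $E\xi=1$ and $\langle a,h\rangle=1$. By \eqref{varupper}, \eqref{delta} and \eqref{cancel},
\begin{equation}\label{varxi}
 \Var\xi\leq C\Big(\delta z+\frac{z^2}D\Big).
\end{equation}
Since $\xi$ is a nonnegative polynomial with mean one, \eqref{poly} gives $E(\log\xi)^2\leq C$ and $P(\xi<1/2)\leq C(\Var\xi)^2$. Hence $E[|\log\xi|;\xi<1/2]\leq C\Var\xi$. On $\{\xi\geq1/2\}$ we have $\log\xi\geq(\xi-1)-(\xi-1)^2$, and $E[\xi-1;\xi\geq1/2]\geq0$. So $E\log\xi\geq-C\Var\xi$, which proves \eqref{logdrift}.

Write $p'=p(\theta')$, $Y=\xi p'$ and $\op=EY$. By Lemma \ref{onestep}, $\op_t=p_{t+1}(\theta)(1+2\delta)/(1+\delta)$. With \eqref{Psibound} this gives $\|\op\|^2\leq C\oO$ and
\begin{equation}\label{pbar}
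 \|\op\|^2\leq\Psi(\theta)-z^2+C\delta\oO .
\end{equation}
We apply \eqref{varupper} to each $f(t)$ and sum over $t$. Lemma \ref{flemma} yields
\begin{align*}
 E\|Y-\op\|^2&\leq\frac{Cz}{N(\theta)}\sum_i\|v-2f_i\|^2a_i\theta_i^2+Cz^2\sum_i\|f_i\|^2a_i^2\\
 &\leq C\Big(\varepsilon z^2+\delta\Omega z+\frac{\varepsilon z}{t_*}\Big).
\end{align*}
Now $z\leq C$, $z/t_*\leq z^2+\delta/D$ and $\oO/D\leq\varepsilon$. Together with \eqref{varxi}, this shows that
\begin{equation}\label{Ebound}
 \mE:=E\|Y-\op\|^2+\oO\Var\xi\leq C(\varepsilon z^2+\delta\oO).
\end{equation}
From the identity $p'-\op=(Y-\op)-(\xi-1)p'$ and \eqref{Psibound} we get $E\|p'-\op\|^2\leq C\mE$. The same identity gives $E(p'-\op)=-E[(\xi-1)(p'-\op)]$, so
\[
 |\langle\op,E(p'-\op)\rangle|\leq C\big(\oO\,\mE\Var\xi\big)^{1/2}\leq C\mE .
\]
Therefore $E\|p'\|^2\leq\|\op\|^2+C\mE$, and \eqref{Psidrift} follows from \eqref{pbar} and \eqref{Ebound}.
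\end{proof}

\begin{proposition}\label{explode}
There is an absolute constant $\ep_2>0$ such that if $\varepsilon\leq\ep_2$, then for every $\theta_0\neq0$,
\[
 \liminf_{n\to\infty}\frac1n\log L_n\geq(1-C\varepsilon)\delta>0\qquad\text{a.s.}
\]
\end{proposition}

\begin{proof}
Take $\ep_2$ small enough that the factor $1-C\varepsilon$ in \eqref{Psidrift} is at least $1/2$, and put $U=\log N-2K_3\Psi/D$. When we combine \eqref{logdrift} and \eqref{Psidrift}, the terms in $z^2$ have a nonnegative sum. By \eqref{delta} and \eqref{zbounds},
\[
 EU(\theta')-U(\theta)\geq\log(1+\delta)-K_3\delta z-C\delta\oO/D\geq(1-C\varepsilon)\delta .
\]
The increments of $U(\theta_n)$ have uniformly bounded second moments, by Lemma \ref{drift} and \eqref{Psibound}. The strong law for martingales gives $\liminf_nU(\theta_n)/n\geq(1-C\varepsilon)\delta$ a.s. Finally $\log L_n\geq U(\theta_n)+\log\delta$ by \eqref{zbounds}.
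\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm}.}]
Step sizes with $\Delta<0$ are stable by Lemma \ref{tozero}(ii), so we assume $0\leq\Delta\leq1/8$. In this range $\pi(\sigma)$ lies between $\pi_0(\sigma)$ and $9\pi_0(\sigma)/8$, where $\pi_0(\sigma)$ is its value at $\Delta=0$.

{\it Part (i).} Let $\eta$ be given by Proposition \ref{coarse} with $K_1=9/8$, and $T_0$ by Proposition \ref{marginalgood}. By \eqref{marginal} the positive sequence $2^{2k/5}\pi_0(2^{-k})$ tends to $0$. So there are arbitrarily large $k$ at which it is at least as large as all its later terms. Take $T=2^k\geq T_0$ for such a $k$. Then \eqref{decay} holds, and for all $\Delta\leq\pi_0(1/T)/48$ the length $T$ is admissible, hence $\eta$-good. All these step sizes are stable by Proposition \ref{coarse}.

Now assume \eqref{powerlaw}, and allow $C,c$ to depend on $\nu,\kappa,r$. Then $a_i$ is comparable to $D^{-1}(1+i/D)^{-\nu}$. Let $0<\sigma\leq13/D$ and $m=\lceil D(D\sigma)^{-1/\nu}\rceil$. We have $a_i\geq c\sigma$ for $i\leq m$ and $\sum_{i>m}a_i\leq C(D\sigma)^\alpha$, while $m\sigma$ is comparable to $(D\sigma)^\alpha$. Therefore
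\begin{equation}\label{pipower}
 c(D\sigma)^\alpha\leq\sigma\sum_i\min(1,a_i/\sigma)^2\leq\pi(\sigma)\leq C(D\sigma)^\alpha .
\end{equation}

{\it Stability in (ii).} Here $\alpha>1/2$. For $T\geq D$, \eqref{pipower} gives \eqref{decay} with $K_1=K_1(\nu,\kappa)$, and this fixes $\eta$. The first $\lceil D\rceil$ coordinates show that $\beta_\sigma^2\geq c/D$, so
\[
 \pi^2T/\beta_\sigma^2\leq CD^2(T/D)^{1-2\alpha}.
\]
This is at most $\ep_1\eta^4$ for $T=\lceil K_4D^{1+2/(2\alpha-1)}\rceil$, with $K_4=K_4(\nu,\kappa,r)$ large. For this $T$ we have $\pi\geq c\Delta_0$. So $T$ is admissible for $\Delta\leq\ep_0\Delta_0$ if $\ep_0$ is small, and Lemma \ref{squares} and Proposition \ref{coarse} show that $\gamma$ is stable.

{\it Explosion in (ii)--(iv).} Let $\Delta>0$. By \eqref{delta} we have $1/(D+t)\leq\sigma_t\leq13/D$. We use $v_t\leq v_0\leq6/D$ for $t\leq D$, and \eqref{vbound} with \eqref{pipower} for $t>D$, to get
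\[
 v_t\leq CD^{-1}(1+t/D)^{\alpha-1}.
\]
Also \eqref{delta} and \eqref{pipower} give $1/\delta\leq CD\Delta^{-1/\alpha}$, and so $t_*\leq CD\Delta^{-1/(2\alpha)}$. Lemma \ref{vlemma} now bounds $\varepsilon$ in each of three cases.

{\it Case 1.} If $\nu<2$, then $\Omega_*\leq\Omega\leq C/D$. So $\varepsilon\leq C/D$, for every $\Delta$.

{\it Case 2.} If $\nu=2$, then $\Omega_*\leq\Omega\leq CD^{-1}\log(1/\Delta)$. So $\varepsilon\leq C\ep_0+1/D$ when $\Delta\geq e^{-\ep_0D}$.

{\it Case 3.} If $\nu>2$, put $\Theta=D^{-2}\Delta^{-(2\alpha-1)/\alpha}=(\Delta_0/\Delta)^{(2\alpha-1)/\alpha}$. Then $\Omega/D\leq C\Theta$, $\Omega_*\leq C\sqrt\Theta$ and $1/D\leq\sqrt\Theta$. So $\varepsilon\leq C(\Theta+\sqrt\Theta)$.

In each case the hypotheses of the theorem give $\varepsilon\leq\ep_2$, provided $\ep_0$ is small and $K_0,D_0$ are large. Then $\gamma$ is explosive by Proposition \ref{explode}. The stated bounds on $\gamma_c$ follow, with strict positivity in (iii) coming from (i).

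It remains to treat $\lambda_i=i^{-\nu}$ with $\nu$ near $1$. We may assume $\alpha\leq1/8$, and constants are again absolute. Here $a_i$ is comparable to $i^{-\nu}/D$, so $v_0\leq C/D^2$. For $\sigma\leq13/D$ we have $a_i\geq c\sigma$ for all $i\leq\lceil(D\sigma)^{-1/\nu}\rceil$. Hence \eqref{vbound} gives $v_t\leq CD(t+1)^{-1}(1+t/D)^\alpha$. Using the first bound for $t\leq D^3$ and the second for larger $t$, we find
\[
 \Omega\leq CD^{-1}+CD^{4\alpha-1}\leq CD^{-1/2}.
\]
Since $D=\sum_ii^{-\nu}\to\infty$ as $\nu\searrow1$, Proposition \ref{explode} applies to every $0<\Delta\leq1/8$ once $\nu$ is close enough to $1$.
\end{proof}

\end{document}
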